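\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
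\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hM}{\hat{M}}
\newcommand{\hN}{\hat{N}}
\newcommand{\hD}{\hat{D}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}

\begin{document}

\title[The $\ZZ_2$-valued index for an arbitrary involution]{Gluing and index formulas for the $\ZZ_2$-valued index for an arbitrary involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an odd symmetric Dirac-type operator on a closed connected manifold with an involution. Braverman, Haj Saeedi Sadegh, and Yan showed that if a smooth hypersurface cuts the manifold into two halves exchanged by the involution, then the $\ZZ_2$-valued index of $D$ is the parity of the Atiyah-Patodi-Singer index on one half. Such a hypersurface often does not exist. We remove this hypothesis. Every involution other than the identity has a fundamental domain whose boundary has only quadratic singularities, the Atiyah-Patodi-Singer problem on this domain is Fredholm, and the parity of its index is the $\ZZ_2$-valued index of $D$. This follows from a splitting theorem for invariant hypersurfaces that may be singular or one-sided and whose sides need not be exchanged. We deduce an index formula in which the singularities make no separate contribution. The formula contains an eta-invariant, and we show that this term cannot be omitted, even in the smooth case.
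\end{abstract}

\maketitle

%------------------------------------------------------------
\section{Introduction}

A Fredholm operator $D$ on a complex Hilbert space is \emph{odd symmetric} if $\tau D\tau^{-1}=D^*$ for an anti-unitary map $\tau$ with $\tau^2=-1$. Its kernel and cokernel then have the same dimension, and the parity of this dimension is a homotopy invariant, the \emph{$\tau$-index} $\ind_\tau D\in\ZZ_2$. This invariant goes back to Atiyah and Singer \cite{AS69}; see \cite{SB} for its role in systems with time-reversal symmetry. Braverman and Haj Saeedi Sadegh \cite{BS} studied it for elliptic operators on a manifold $M$, with $\tau$ covering an involution $\theta:M\to M$.

Braverman, Haj Saeedi Sadegh, and Yan \cite[Theorem~4.8]{BSY} proved that the $\tau$-index of a graded Dirac-type operator is unchanged when $M$ is cut along a smooth invariant hypersurface whose two sides are exchanged by $\theta$. If the hypersurface divides $M$ into halves $\Omega$ and $\theta\Omega$, they deduced in \cite[Theorem~5.3]{BSY} that
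\begin{equation}\label{E:Ihalf}
   \ind_\tau D^+\ \equiv\ \ind D^+_{\Omega,APS}.
\end{equation}
Here the right-hand side is the integer index of the Atiyah-Patodi-Singer (APS) problem on $\Omega$, and $\equiv$ denotes congruence modulo 2.

The existence of such halves is a topological restriction. It holds if and only if the normal bundle of the fixed point set has a nowhere vanishing section (Lemma~\ref{L:domain}). This excludes complex conjugation on $\CC P^2$, and on any smooth projective variety whose real locus has a component with non-zero Euler characteristic. It also excludes the exchange of the factors of $X\times X$ when $\chi(X)\ne0$, and every reflection in a one-sided hypersurface.

In this paper we prove \eqref{E:Ihalf} for \emph{every} involution that has a fundamental domain, that is, for every $\theta$ which is not the identity on any component of $M$. We now describe the results in more detail.

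We take $\Omega=\{f>0\}$ for a suitable function $f$ with $f\circ\theta=-f$. Its boundary $N$ is smooth outside the self-intersection $Z$ of the fixed point set. Near $Z$ it has the form
\[
   \big\{(z,x,y)\in\RR^{n-2k}\times\RR^k\times\RR^k:\ x\cdot y=0\big\},
\]
where $k$ is the codimension of the fixed point set. We call hypersurfaces with such singularities \emph{admissible} (Definition~\ref{D:admissible}). Their tangential Dirac operator is self-adjoint on the first Sobolev space, with a natural junction condition when $k=1$. So APS boundary conditions make sense.

Our first result, Theorem~\ref{T:splitting}, concerns the operator $\hD$ obtained by cutting $M$ along any invariant admissible hypersurface. There is no assumption on $\theta$ or on its action on the sides of the hypersurface. The theorem states that
\begin{equation}\label{E:Isplitting}
   \ind_\tau D^+\ \equiv\ \ind_\tau\hD^+_B\ +\ \dim\big(B\cap B_*^\perp\big),
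\end{equation}
where $B_*$ is an explicit APS-type condition and $B$ is any generalized APS condition compatible with $\tau$. If the hypersurface is smooth, $B$ may be any odd symmetric elliptic boundary condition. From \eqref{E:Isplitting} we obtain our main result, Theorem~\ref{T:half}, which is \eqref{E:Ihalf} in the generality stated above.

Every odd symmetric Dirac-type operator can be deformed to one that is \emph{standard} near $N=\p\Omega$. For smooth $N$ this means that it is a product near $N$. For standard operators we prove in Theorem~\ref{T:formula} that
\begin{equation}\label{E:Iformula}
   \ind_\tau D^+\ \equiv\ \int_\Omega\hat A(TM)\,\ch(E/S)\ -\ \frac{\eta(A^+)+\dim\ker A^+}{2},
\end{equation}
where $A^+$ is the tangential operator on $N$. For smooth $N$, this formula is stated without the term $\eta(A^+)$ in \cite[Theorem~5.5]{BSY}, and \cite[Corollary~5.6]{BSY} concludes that the integral is an integer. The example in Section~\ref{SS:example} shows that both statements need to be corrected. This does not affect Theorems~4.8 and~5.3 of \cite{BSY}. The eta-invariant plays the role of the boundary integral in the Fu-Kane formula \cite{FK}.

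The proofs rest on the fact that the cone $\{x\cdot y=0\}$ is minimal, so that $N$ has bounded mean curvature. We pass from the transmission condition to the APS condition by decoupling finitely many boundary modes at a time. Each step is a problem about maximal isotropic subspaces, as in Mumford's work on theta characteristics \cite{Mu}. The Weitzenb\"ock formula gives an estimate that is uniform in the number of modes. Its use for APS problems is classical, cf.\ \cite{BC}.

For smooth cuts there is related work besides \cite{BSY}. Splitting formulas with Clifford symmetries appear in Nicolaescu \cite{Ni}, and the mod 2 APS index is studied in \cite{FFM}. Upmeier \cite{Up} proves a gluing theorem for real APS indices with product collars and no involution of the base. He uses Lagrangian modifications of the APS condition like those in Theorem~\ref{T:splitting}(i). Fries \cite[Example~2.3]{Fr} sketches another proof of \cite[Theorem~4.8]{BSY}. Our analysis of the tangential operator follows the usual treatment of cones and edges \cite{Ch,AGR}, and eta-invariants on spaces with edges are studied in \cite{PV}. In our setting the ambient manifold is smooth, and the boundary has no collar near its singular set.

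%------------------------------------------------------------
\section{Dirac-type operators and singular hypersurfaces}\label{S:hyper}

In this section we construct the tangential operator of an admissible hypersurface and prove the basic estimate. No involution is needed here.

\subsection{A Dirac-type operator}
Let $(M,g^M)$ be a closed Riemannian manifold of dimension $n$. Let $E=E^+\oplus E^-$ be a graded Dirac bundle with Clifford multiplication $c$ and connection $\n$, cf.\ \cite[\S II.5]{LM}. We consider
\[
   D\ =\ D_0+V,\qquad D_0\ =\ \sum_j c(e_j)\n_{e_j},
\]
where $V$ is a self-adjoint bundle map that reverses the grading. Scalar products are linear in the first argument, and $\|\cdot\|$ is the $L^2$-norm.

\begin{definition}\label{D:admissible}
A closed set $N\subset M$ is an \emph{admissible hypersurface} if it contains a closed submanifold $Z$ such that $N\setminus Z$ is a smooth hypersurface and each point of $Z$ is the center of a chart $(z,x,y)\in\RR^{n-2k}\times\RR^k\times\RR^k$, $k\ge1$, in which
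\[
   N=\{x\cdot y=0\},\qquad Z=\{x=y=0\},\qquad g^M=g^Z+|dx|^2+|dy|^2\ \text{ at the points of }Z.
\]
\end{definition}

The set $Z$ may be empty. We write $Z_k$ for its part of codimension $2k$, and we put $r=(|x|^2+|y|^2)^{1/2}$.

\subsection{Cutting along the hypersurface}\label{SS:cutting}
Let $\hN$ be the set of unit normal vectors $\nu$ to $N\setminus Z$. Cutting $M\setminus Z$ along $N\setminus Z$ gives a manifold $\hM=(M\setminus N)\sqcup\hN$ with boundary $\hN$ and inward normal $\nu$. On $\cH=\cH^+\oplus\cH^-:=L^2(\hN,E)$ we have the operators
\[
   \gamma\ :=\ c(\nu),\qquad (\iota\phi)(\nu)\ :=\ \phi(-\nu).
\]
We write $\phi^\ev=\frac12(1+\iota)\phi$ and $\phi^\od=\frac12(1-\iota)\phi$ for the $\iota$-even and $\iota$-odd parts of $\phi$.

Let $H^1(\hM,E)$ and $H^1(\hN,E)$ be the spaces of $L^2$-sections whose covariant derivative is in $L^2$. Triangulating the unit sphere of $\RR^{2k}$ compatibly with the cone $\{x\cdot y=0\}$, we see that $\hM$ is covered by finitely many bi-Lipschitz images of cubes, and that $\hN$ is covered by faces of these cubes. Hence the trace map $\cR:H^1(\hM,E)\to\cH$ is compact. Likewise, the embeddings of $H^1$ into $L^2$ over $\hM$, over $\hN$, and over a finite cylinder on $\hN$ belong to a Schatten class.

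Bounded sections are dense in $H^1(\hM,E)$, by truncation. Since $Z$ has codimension at least 2, there are functions $\chi_j:M\to[0,1]$ that vanish near $Z$, tend to 1 outside $Z$, and satisfy $\|d\chi_j\|\to0$. Therefore $C_c^\infty(\hM,E)$, whose elements are smooth up to the boundary and vanish near $Z$, is dense in $H^1(\hM,E)$. This gives Green's formula
\begin{equation}\label{E:Green}
   (Du,v)-(u,Dv)\ =\ -(\gamma\cR u,\cR v),\qquad u,v\in H^1(\hM,E).
\end{equation}
The same truncations and cut-offs show that
\begin{equation}\label{E:transmission}
   H^1(M,E)\ =\ \big\{u\in H^1(\hM,E):\ (\cR u)^\od=0\big\}.
\end{equation}
For $k\ge2$ the cone has dimension $2k-1\ge3$. So sections vanishing near $Z\setminus Z_1$ are dense in $H^1(\hN,E)$, and Hardy's inequality $\|\phi/r\|\le C\|\phi\|_{H^1}$ holds on $\hN$ near $Z\setminus Z_1$.

\subsection{The tangential operator}
Let $e_1,\dots,e_{n-1}$ be a local orthonormal frame of $\hN$. Put
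\[
   T\ :=\ -\gamma\sum_{j<n}c(e_j)\n_{e_j},\qquad h\ :=\ \sum_{j<n}\langle\n_{e_j}\nu,e_j\rangle,\qquad \cA\ :=\ T-\frac h2 .
\]
Then $D_0=\gamma(\n_\nu+T)$ along $\hN$. The operator $T$ is formally self-adjoint, preserves the grading, and satisfies $T\gamma+\gamma T=h\gamma$ and $\iota T=-T\iota$. Hence
\begin{equation}\label{E:relations}
   \cA\gamma=-\gamma\cA,\qquad \cA\iota=-\iota\cA,\qquad \gamma\iota=-\iota\gamma .
\end{equation}

The mean curvature $h$ is bounded. Indeed, for $f=x\cdot y$ we have
\[
   \pm h\ =\ |\n f|^{-1}\operatorname{tr}\n^2f\ -\ |\n f|^{-3}\,\n^2f(\n f,\n f).
\]
By the condition on $g^M$ in Definition~\ref{D:admissible}, $|\n f|$ is comparable to $r$, $\operatorname{tr}\n^2f=O(r)$, and $\n^2f(\n f,\n f)=2x\cdot y+O(r^3)$. The last expression is $O(r^3)$ on $N$.

\subsection{The junction conditions}
Near a point of $Z_1$, the set $N$ consists of four half-hypersurfaces that separate four quadrants. A \emph{cross} is the collection of the four sheets of $\hN$ that bound a pair of opposite quadrants. The crosses form a double cover $\tilde Z_1$ of $Z_1$. We number the sheets of a cross cyclically, so that sheets 1 and 2 bound the same quadrant. At $Z_1$ their normals satisfy $\nu_3=-\nu_1$, $\nu_4=-\nu_2$, and $\nu_1\perp\nu_2$. Put $\omega=c(\nu_2)c(\nu_1)$, so that $\omega^*=-\omega=\omega^{-1}$.

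Let $\phi_j$ be the restriction of $\phi\in H^1(\hN,E)$ to the $j$-th sheet. We define $\dom\cA$ to be the set of all $\phi\in H^1(\hN,E)$ such that
\begin{equation}\label{E:junction}
   \sum_{j=1}^4(-1)^j\phi_j\ =\ 0,\qquad \sum_{j=1}^4(-1)^jc(\nu_j)\phi_j\ =\ 0\qquad\text{on }\tilde Z_1 .
\end{equation}
Equivalently,
\begin{equation}\label{E:junction2}
   \phi_2+\phi_4\ =\ \phi_1+\phi_3,\qquad \phi_2-\phi_4\ =\ -\omega(\phi_1-\phi_3).
\end{equation}
This domain is preserved by $\iota$, by the grading, and by smooth functions on $M$. It is also preserved by $\gamma$, which interchanges the two conditions \eqref{E:junction}. (Near $Z\setminus Z_1$ we use $|\n\nu|\le C/r$ and Hardy's inequality.)

On the $j$-th sheet, the coefficient of $\p_r$ in $T$ equals $-(-1)^j\omega$ at $Z_1$. Hence
\begin{equation}\label{E:GreenN}
   (T\phi,\psi)-(\phi,T\psi)\ =\ \int_{\tilde Z_1}\sum_{j=1}^4(-1)^j\langle\omega\phi_j,\psi_j\rangle,\qquad \phi,\psi\in H^1(\hN,E).
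\end{equation}
The integrand is a non-degenerate form in the boundary values. It vanishes on the subspace \eqref{E:junction2}, which has half the total dimension. In particular, $\cA$ is symmetric.

\begin{lemma}\label{L:selfadjoint}
The operator $\cA$ is self-adjoint, and its resolvent belongs to a Schatten class.
\end{lemma}

\begin{proof}
We first consider the flat model $T_0$ on $\RR^{n-2k}\times\{x\cdot y=0\}$, with constant Clifford multiplication and with $\nu$ pointing into $\{x\cdot y>0\}$. Here $h=0$. Let $T_C$ be the part of $T_0$ that differentiates along the cone. We claim that $T_C$ is self-adjoint on $H^1$, subject to \eqref{E:junction} if $k=1$, and that $\|\n\phi\|\le C\|T_C\phi\|$.

For $k=1$, $T_C$ is the operator $\pm\omega\p_r$ on four half-lines, and the claim follows from the remark after \eqref{E:GreenN}.

Let $k\ge2$. Put $x_\pm=(x\pm y)/\sqrt2$ and $e_\pm=x_\pm/|x_\pm|$. The cone is given by $|x_+|=|x_-|=r/\sqrt2$. Its normal is $\nu=(e_+-e_-)/\sqrt2$, and its radial vector is $e_r=(e_++e_-)/\sqrt2$. The Euclidean Dirac operator in the variable $x_\pm$ is
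\[
   c(e_\pm)\Big(\frac{\p}{\p|x_\pm|}+\frac{(k-1)/2+S_\pm}{|x_\pm|}\Big),
\]
where $S_\pm$ is a sum of copies of the Dirac operator of the unit sphere in $\RR^k$. Thus $|S_\pm|\ge(k-1)/2$, cf.\ \cite{Ba}. The operator $S_\pm$ anti-commutes with $c(e_\pm)$ and commutes with $c(e_\mp)$ and $S_\mp$. With $\beta=-\gamma c(e_r)$ and $\Lambda=-\sqrt2\,c(e_r)\big(c(e_+)S_++c(e_-)S_-\big)$, we obtain
\[
   r^{k-1}\,T_C\,r^{1-k}\ =\ \beta\Big(\p_r+\frac\Lambda r\Big),\qquad
   \Lambda^*=\Lambda,\quad \beta\Lambda=-\Lambda\beta,\quad \Lambda^2=2(S_+^2+S_-^2)\ge1 .
\]
This operator on $L^2(dr)$ is a sum of $2\times2$ systems indexed by the pairs $\pm\lambda$ of eigenvalues of $\Lambda$. Each system is in the limit point case, because $r^{-|\lambda|}$ is not square-integrable near $0$. So $T_C$ is essentially self-adjoint on $C_c^\infty$. For $w\in C_c^\infty(0,\infty)$ and $|\lambda|\ge1$, the inequality $\|w/r\|\le2\|w'\|$ gives
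\[
   \|w'+\lambda w/r\|^2\ =\ \|w'\|^2+\lambda(\lambda+1)\|w/r\|^2\ \ge\ \tfrac12\|w'\|^2+\tfrac18\lambda^2\|w/r\|^2 .
\]
Since $\Lambda$ is elliptic and invertible, the claim follows.

The Fourier transform in $z$ turns $T_0$ into $T_C-i\gamma c(\zeta)$. The second term is self-adjoint, has square $|\zeta|^2$, preserves $\dom T_C$, and anti-commutes with $T_C$. Hence the claim also holds for $T_0$. It holds as well for the flat model at a smooth point of $N$. In every case
\[
   \|(T_0\pm i\mu)^{-1}\|\le\mu^{-1},\qquad \|\n(T_0\pm i\mu)^{-1}\|\le C,\qquad\mu>0.
\]

Now fix $\varepsilon>0$. Each point of $N$ has a neighborhood in $M$ on which, in a suitable chart and trivialization of $E$, we have $|(\cA-T_0)\phi|\le\varepsilon|\n\phi|+C_\varepsilon|\phi|$. Here we use that $h$ is bounded. At a point of $Z_1$ we choose the trivialization so that $c(\p_x)$ and $c(\p_y)$ are constant along $Z_1$. Then \eqref{E:junction} agrees with the condition in the model.

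Take a finite refinement of this cover with multiplicity at most $n+1$, the corresponding models $T_{0,j}$, and subordinate functions $\chi_j$ with $\sum\chi_j^2=1$ on $N$. Then
\[
   (\cA\pm i\mu)\sum_j\chi_j(T_{0,j}\pm i\mu)^{-1}\chi_j\ =\ 1+R_\pm,\qquad \|R_\pm\|\le C\varepsilon+C'_\varepsilon/\mu .
\]
For small $\varepsilon$ and large $\mu$, both operators $\cA\pm i\mu$ are therefore onto, so $\cA$ is self-adjoint. The last assertion follows from $\dom\cA\subset H^1(\hN,E)$.
\end{proof}

For $I\subset\RR$ we denote by $P_I$ the spectral projection of $\cA$ and by $\cH_I=\cH_I^+\oplus\cH_I^-$ its range.

\subsection{Sections with a prescribed jump}
The first condition in \eqref{E:junction} allows us to realize an $\iota$-odd section as a jump across $N$. The second one gives the resulting term at $Z_1$ the sign that we need.

\begin{lemma}\label{L:extension}
Let $\phi\in\dom\cA$ be $\iota$-odd. There is $\Phi\in H^1(\hM,E)$ with $\cR\Phi=\phi+w$, where $w\in H^1(\hN,E)$ is $\iota$-even and
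\begin{equation}\label{E:sign}
   \Re\big[(Tw,\phi)-(w,T\phi)\big]\ \le\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
We construct $\Phi$ locally and patch with a partition of unity on $M$. Away from $Z_1$ we take $w=0$. At smooth points the extension is standard. Near $Z_k$ with $k\ge2$, fix a collar of the boundary of the unit sphere of $\RR^{2k}$ cut along the cone. On each sphere $\{z,r=\mathrm{const}\}$, extend $\phi$ constantly along the collar lines and cut it off in the collar variable. The $H^1$-norm of the result is at most $C(\|\phi\|_{H^1}+\|\phi/r\|)$, which is finite.

Near $Z_1$, choose a cross and trivialize $E$, so that the $\phi_j$ become functions of $(z,r)$. Define an $\iota$-even section $w$ by
\begin{equation}\label{E:w}
   w_1=-w_3=\tfrac12(\phi_2-\phi_4),\qquad w_2=-w_4=\tfrac12(\phi_1-\phi_3).
\end{equation}
The first condition in \eqref{E:junction2} gives
\begin{equation}\label{E:match}
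   w_{j+1}-w_j\ =\ (-1)^j(\phi_{j+1}-\phi_j)\quad\text{at }r=0,\qquad j\in\ZZ/4\ZZ .
\end{equation}
On the other cross, $\phi+w$ is given by $w_j-\phi_j$. So \eqref{E:match} says that, for each of the four quadrants, the values of $\phi+w$ on its two faces agree at $r=0$. Their difference divided by $r$ is then in $L^2$, by the one-dimensional Hardy inequality. Linear interpolation in the polar angle now gives an $H^1$-extension to each quadrant.

The agreement at $r=0$ survives the patching, so \eqref{E:match} holds on every cross. It determines the values $w_j$ at $r=0$ up to a common summand. By \eqref{E:junction}, such a summand does not contribute to $\sum(-1)^j\langle\omega w_j,\phi_j\rangle$. We may therefore compute this sum with \eqref{E:w}, and we get
\[
   -\tfrac12\langle\omega(\phi_2-\phi_4),\phi_1-\phi_3\rangle+\tfrac12\langle\omega(\phi_1-\phi_3),\phi_2-\phi_4\rangle\ =\ -|\phi_1-\phi_3|^2
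\]
by \eqref{E:junction2}. Now \eqref{E:sign} follows from \eqref{E:GreenN}.
\end{proof}

\begin{lemma}\label{L:estimate}
For each $a\ge0$ there is a constant $C_a$ with the following property. Let $b\ge a$, let $u\in H^1(\hM,E)$ satisfy $(\cR u)^\od\in\cH_{[-b,b]}$, and put $\psi=P_{[-b,b]}\cR u$. Then
\[
   \|u\|_{H^1}^2+\big\||\cA|^{1/2}\psi\big\|^2\ \le\ C_a\Big(\|Du\|^2+\|u\|^2+\big\||\cA|^{1/2}P_{(a,\infty)}\psi\big\|^2\Big).
\]
\end{lemma}

\begin{proof}
Write $D_0^2=\n^*\n+\mathcal K$, where $\mathcal K$ is a bundle map. On $H^1(\hM,E)$ consider the Hermitian form
\[
   \fa(u,v)\ :=\ (\n u,\n v)+(\mathcal Ku,v)-(D_0u,D_0v).
\]
It vanishes when both arguments lie in $H^1(M,E)$. Let $\Phi$ and $w$ be given by Lemma~\ref{L:extension} for $\phi=(\cR u)^\od$. For $v\in C_c^\infty(\hM,E)$, integration by parts gives
\[
   \fa(\Phi,v)\ =\ (\cR\Phi,T\cR v)\ =\ \big(T(\phi+w),\cR v\big).
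\]
By density, the two outer terms agree for all $v\in H^1(\hM,E)$. By \eqref{E:transmission}, $u_0:=u-\Phi$ lies in $H^1(M,E)$, and $(\cR u)^\ev=w+\cR u_0$. Since $T$ anti-commutes with $\iota$, we obtain
\begin{align*}
   \fa(u,u)\ =\ \fa(\Phi,\Phi)+2\Re\fa(\Phi,u_0)
   \ &=\ \Re\big[(T\phi,w)+(Tw,\phi)\big]+2\Re(T\phi,\cR u_0)\\
   &\le\ 2\Re\big(T\phi,(\cR u)^\ev\big),
\end{align*}
where the last step is \eqref{E:sign}. We have $\phi=\psi^\od$, so $2\Re(\cA\phi,(\cR u)^\ev)=(\cA\psi,\psi)$. As $h$ is bounded, it follows that
\[
   \|\n u\|^2\ \le\ C\big(\|Du\|^2+\|u\|^2+\|\cR u\|^2\big)+(\cA\psi,\psi).
\]
Furthermore,
\[
   (\cA\psi,\psi)\ \le\ -\big\||\cA|^{1/2}\psi\big\|^2+2a\|\cR u\|^2+2\big\||\cA|^{1/2}P_{(a,\infty)}\psi\big\|^2 .
\]
Since $\cR$ is compact, $\|\cR u\|^2\le\varepsilon\|\n u\|^2+C_\varepsilon\|u\|^2$ for every $\varepsilon>0$. The lemma follows.
\end{proof}

%------------------------------------------------------------
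\section{The $\tau$-index of a boundary value problem}\label{S:tau}

In this section we introduce the symmetry and prove two lemmas on the dependence of the $\tau$-index on the boundary condition.

\subsection{An odd symmetric Dirac-type operator}
Let $\theta$ be an isometric involution of $M$. Let $\theta^E:E\to E$ be an anti-unitary bundle map that covers $\theta$, reverses the grading, and has square $-1$. Put $(\tau u)(x)=\theta^Eu(\theta x)$. From now on we assume that $D$ is \emph{odd symmetric}, that is, $\tau D=D\tau$. Its $\tau$-index is
\[
   \ind_\tau D^+\ :=\ \dim\ker D^+\mod 2 .
\]
It is constant in continuous families of such operators \cite[Theorem~2.5]{BS}.

Comparing symbols, we find $\theta^Ec(\xi)=c(\theta_*\xi)\theta^E$. We may assume that $\n$ is $\tau$-invariant: otherwise we average $\n$ and change $V$ so that $D$ stays the same.

Let $N$ be a $\theta$-invariant admissible hypersurface. Then $\theta$ acts on $\hM$ and $\hN$ and maps crosses to crosses. The induced operator $\tau$ commutes with $\cR$, $\gamma$, $\iota$, and $\cA$.

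\subsection{Lagrangian subspaces}
The operator $\tau\gamma$ is an anti-unitary involution of $\cH^+$ which anti-commutes with $\cA$ and $\iota$. Hence
\[
   q(\phi,\psi)\ :=\ (\phi,\tau\gamma\psi)
\]
is a symmetric bilinear form on $\cH^+$. By \eqref{E:Green},
\begin{equation}\label{E:Greenq}
   (Du,\tau v)-(u,D\tau v)\ =\ q(\cR u,\cR v),\qquad u,v\in H^1(\hM,E^+).
\end{equation}

Let $G\subset\cH^+$ be a finite-dimensional $\tau\gamma$-invariant subspace. The form $q$ is non-degenerate on $G$. A subspace $L\subset G$ is \emph{Lagrangian} if it is $q$-isotropic and $\dim L=\frac12\dim G$. Put $d(L,L')=\dim L/(L\cap L')$. It is classical that the Lagrangian subspaces form two families, and that $d(L,L')$ is even exactly when $L$ and $L'$ belong to the same family, cf.\ \cite{Mu}. Thus
\begin{equation}\label{E:parity}
   d(L,L'')\ \equiv\ d(L,L')+d(L',L'').
\end{equation}

\subsection{Odd symmetric boundary conditions}
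For a subspace $B\subset\cH^+$, let $\hD_B$ be the operator $D$ on the domain
\[
   \dom\hD_B\ =\ \big\{u\in H^1(\hM,E):\ \cR u\in B\oplus\tau B\big\},
\]
and let $\hD_B^\pm$ be its graded parts. If $B$ is $q$-isotropic, then $\hD_B$ is symmetric by \eqref{E:Greenq}. We call $B$ \emph{odd symmetric} if $\hD_B$ is self-adjoint. In that case $\hD_B$ has compact resolvent and $(\hD_B^+)^*=\tau\hD_B^+\tau^{-1}$. So $\hD_B^+$ is a Fredholm operator of index zero, and $\ind_\tau\hD_B^+$ is defined.

If $N$ is smooth, the odd symmetric subspaces $B\subset H^{1/2}(\hN,E^+)$ are exactly the elliptic boundary conditions of \cite{BB} whose adjoint condition is $\tau B$. These are the conditions considered in \cite{BSY}.

\begin{lemma}\label{L:finite}
Let $G$ be as above and let $Y\subset\cH^+$ be a $q$-isotropic subspace orthogonal to $G$. Put $\cW=\{u\in H^1(\hM,E^+):\cR u\in Y\oplus G\}$, and let $\rho u$ be the $G$-component of $\cR u$. Assume that $\rho:\cW\to G$ is onto. Let $L,L'\subset G$ be Lagrangian. If $Y\oplus L'$ is odd symmetric, then so is $Y\oplus L$, and
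\[
   \ind_\tau\hD^+_{Y\oplus L}\ \equiv\ \ind_\tau\hD^+_{Y\oplus L'}+d(L,L').
\]
\end{lemma}

\begin{proof}
For $u,v\in\cW$, the right-hand side of \eqref{E:Greenq} equals $q(\rho u,\rho v)$. So $\hD_{Y\oplus L}$ is symmetric. Its domain has the same finite codimension in $\cW\oplus\tau\cW$ as the domain of $\hD_{Y\oplus L'}$. Hence the injective operators $\hD_{Y\oplus L}\pm i$ have index zero. They are therefore onto, and $\hD_{Y\oplus L}$ is self-adjoint.

Let $K$ be the kernel of $D^+$ on $\cW$, and let $K_0=K\cap\ker\rho$. The operator $D^+|_\cW$ extends $\hD^+_{Y\oplus L'}$ by $\frac12\dim G$ dimensions, so its index is $\frac12\dim G$. The orthogonal complement of its range consists of the sections $\tau v$ with $v\in\ker\hD^+_{Y\oplus L'}$ and $q(\rho u,\rho v)=0$ for all $u\in\cW$. This space is $\tau K_0$. Consequently
\[
   \dim\rho K\ =\ \dim K-\dim K_0\ =\ \tfrac12\dim G .
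\]
By \eqref{E:Greenq} the space $\rho K$ is isotropic, so it is Lagrangian. Finally,
$\dim\ker\hD^+_{Y\oplus L}=\dim K_0+\dim(\rho K\cap L)$, and likewise for $L'$. It remains to apply \eqref{E:parity}.
\end{proof}

\begin{lemma}\label{L:limit}
Let $B_j$ be a sequence of odd symmetric subspaces, and let $B$ be $q$-isotropic. Assume that
\begin{enumerate}
\item[(a)] $\|u\|_{H^1}\le C(\|Du\|+\|u\|)$ on $\dom\hD_{B_j}$, with $C$ independent of $j$;
\item[(b)] if $u_j\in\dom\hD_{B_j}$ and a subsequence converges weakly in $H^1$, then its limit lies in $\dom\hD_B$.
\end{enumerate}
Then $B$ is odd symmetric, and $\ind_\tau\hD^+_{B_j}=\ind_\tau\hD^+_B$ for large $j$.
\end{lemma}

\begin{proof}
Let $f_j\to f$ weakly in $L^2$, and put $u_j=(\hD_{B_j}\pm i)^{-1}f_j$. By (a), this sequence is bounded in $H^1$. By (b), each of its weak limit points $u$ solves $(\hD_B\pm i)u=f$. So the symmetric operator $\hD_B$ is self-adjoint, and $u_j\to(\hD_B\pm i)^{-1}f$ in $L^2$. This holds for every weakly convergent sequence $f_j$, and the limit resolvent is compact. Hence the resolvents converge in norm.

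Choose $\delta>0$ smaller than every positive eigenvalue of $\hD_B^2$. For large $j$, the operator $\hD^-_{B_j}\hD^+_{B_j}$ has exactly $\dim\ker\hD_B^+$ eigenvalues in $[0,\delta]$, counted with multiplicity. As in \cite{BS}, each positive eigenvalue $\mu$ has even multiplicity, because the anti-linear map $\mu^{-1/2}\tau D$ acts on its eigenspace with square $-1$. Hence $\dim\ker\hD^+_{B_j}\equiv\dim\ker\hD_B^+$.
\end{proof}

%------------------------------------------------------------
\section{The Splitting Theorem for an arbitrary invariant hypersurface}\label{S:splitting}

In this section we prove \eqref{E:Isplitting}. The reference boundary condition and its orthogonal complement in $\cH^+$ are
\[
   B_*\ :=\ \cH^+_{(-\infty,0)}\oplus(\ker\cA^+)^\ev,\qquad
   B_*^\perp\ =\ \tau\gamma B_*\ =\ \cH^+_{(0,\infty)}\oplus(\ker\cA^+)^\od .
\]

\begin{theorem}\label{T:splitting}
Let $D$ be an odd symmetric Dirac-type operator on a closed manifold $M$ with an isometric involution $\theta$. Let $N\subset M$ be a $\theta$-invariant admissible hypersurface.
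\begin{enumerate}
\item[(i)] For every $a\ge0$ and every Lagrangian subspace $L\subset\cH^+_{[-a,a]}$, the boundary condition $B=\cH^+_{(-\infty,-a)}\oplus L$ is odd symmetric, and
\begin{equation}\label{E:splitting}
   \ind_\tau D^+\ \equiv\ \ind_\tau\hD^+_B\ +\ \dim\big(B\cap B_*^\perp\big).
\end{equation}
In particular, $\ind_\tau D^+=\ind_\tau\hD^+_{B_*}$.
\item[(ii)] If $N$ is smooth, then \eqref{E:splitting} holds for every odd symmetric $B\subset H^{1/2}(\hN,E^+)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:swap}
Suppose that $\hN=N_1\sqcup N_2$ for open sets $N_1$ and $N_2$ that are exchanged by both $\iota$ and $\theta$, and that each cross lies in one of them. Let $L$ consist of the elements of $\ker\cA^+$ that vanish on $N_1$. This subspace is Lagrangian and contains no non-zero $\iota$-odd section, so the last term in \eqref{E:splitting} vanishes. The corresponding $B$ is the APS condition on $N_1$ and the dual APS condition on $N_2$. For smooth $N$ we recover \cite[Theorem~4.8]{BSY}.

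Other adapted operators may also be used. The proof of (i) is unchanged if we add to $\cA$ a bounded self-adjoint operator that has the same commutation relations with $\gamma$, $\iota$, $\tau$, and the grading.
\end{remark}

\subsection{Proof of Theorem~\ref{T:splitting}(i)}\label{SS:proofi}
For $b\ge a$ put $G_b=\cH^+_{[-b,b]}$, and let $Y_b$ be the space of $\iota$-even elements of $\cH^+$ orthogonal to $G_b$. The space $Y_b$ is isotropic. The three subspaces
\[
   G_b^\ev,\qquad L_b:=B\cap G_b,\qquad L_b':=B_*^\perp\cap G_b
\]
are Lagrangian in $G_b$. By \eqref{E:transmission}, the boundary condition $Y_b\oplus G_b^\ev$ defines the operator $D$ on $M$, so it is odd symmetric.

The map $\rho$ of Lemma~\ref{L:finite} is onto $G_b$. Indeed, the traces of smooth sections on $M$ are dense in $(\cH^+)^\ev$, so the range of $\rho$ contains $G_b^\ev$. By Lemma~\ref{L:extension}, every element of $G_b^\od$ is the $\iota$-odd part of an element of this range. Hence $B(b):=Y_b\oplus L_b$ is odd symmetric, and
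\[
   \ind_\tau\hD^+_{B(b)}\ \equiv\ \ind_\tau D^++d(L_b,G_b^\ev).
\]
Since $\iota$ maps $\cH_{(0,\infty)}$ to $\cH_{(-\infty,0)}$, we have $L_b'\cap G_b^\ev=0$. Also $B\cap B_*^\perp\subset G_a$. So \eqref{E:parity} gives
\[
   d(L_b,G_b^\ev)\ \equiv\ d(L_b,L_b')+\dim L_b'\ \equiv\ \dim(L_b\cap L_b')\ =\ \dim(B\cap B_*^\perp).
\]

We now let $b\to\infty$ and apply Lemma~\ref{L:limit}. The space $B$ is isotropic. If $u\in\dom\hD_{B(b)}$, then $(\cR u)^\od\in\cH_{[-b,b]}$ and $P_{(a,b]}\cR u=0$. So condition (a) follows from Lemma~\ref{L:estimate}. Moreover, $P_{[-b',b']}\cR u\in B\oplus\tau B$ whenever $a\le b'\le b$. For fixed $b'$ this property passes to weak limits, and letting $b'\to\infty$ gives condition (b). \hfill$\square$

\subsection{Proof of Theorem~\ref{T:splitting}(ii)}
Write $H^s=H^s(\hN,E^+)$, with norm $\|\cdot\|_s$. The orthogonal projection $P$ onto $B_*$ acts on each $H^s$. We use the following facts from \cite[\S\S6--7]{BB}. The trace map is a bounded surjection from the maximal domain of $D^+$ on $\hM$ onto
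\[
   \check H\ =\ PH^{1/2}\oplus(1-P)H^{-1/2},
\]
and \eqref{E:Greenq} extends to the maximal domain. A section $u$ in this domain lies in $H^1$ if and only if $\cR u\in H^{1/2}$. In that case $\|u\|_{H^1}\le C(\|Du\|+\|u\|+\|\cR u\|_{1/2})$.

The two summands of $\check H$ are isotropic and dual to each other under $q$. By the facts just recalled, a subspace of $H^{1/2}$ is odd symmetric if and only if it equals its own $q$-annihilator in $\check H$.

Let $B$ be such a subspace. It is closed in both $\check H$ and $H^{1/2}$, so $\|\psi\|_{1/2}\le C(\|P\psi\|_{1/2}+\|\psi\|_{-1/2})$ on $B$. Hence $P:B\to H^{1/2}$ has a finite-dimensional kernel $W=B\cap B_*^\perp$ and a closed range $Y$. There is thus a bounded map $g:Y\to(1-P)H^{1/2}$ such that $B=B_1$, where
\[
   B_t\ :=\ \{w+y+t\,gy:\ w\in W,\ y\in Y\},\qquad 0\le t\le1 .
\]
An element of $(1-P)H^{-1/2}$ annihilates $Y$ if and only if it annihilates $B$, that is, if and only if it lies in $W$. Therefore $PH^{1/2}=Y\oplus\tau\gamma W$, and this sum is orthogonal in $\cH$.

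For $t>0$, $B_t$ is the image of $B$ under $P+t(1-P)$. This is an automorphism of $\check H$ and of $H^{1/2}$ that multiplies $q$ by $t$, so $B_t$ is odd symmetric. The space $B_0=Y\oplus W$ is isotropic. Since $g$ is bounded and $\dim W<\infty$, we have $\|\psi\|_{1/2}\le C\|\psi\|_{\check H}$ on $B_t$, uniformly in $t$. For the same reasons, if $t_j\to t$, then weak $H^{1/2}$-limits of elements of $B_{t_j}$ lie in $B_t$. By Lemma~\ref{L:limit}, $B_0$ is odd symmetric and $\ind_\tau\hD^+_{B_t}$ is constant on $[0,1]$.

Finally, we apply Lemma~\ref{L:finite} with $G=W\oplus\tau\gamma W\subset H^{1/2}$, $L=W$, and $L'=\tau\gamma W$. It gives $\ind_\tau\hD^+_{B_0}\equiv\ind_\tau\hD^+_{B_*}+\dim W$. Together with (i), this proves \eqref{E:splitting}. \hfill$\square$

%------------------------------------------------------------
\section{Fundamental domains and a $\tau$-index theorem}\label{S:domain}

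In this section we assume that $\theta$ is not the identity on any component of $M$. Then the fixed point set $F$ is a closed submanifold, all of whose components have positive codimension. We denote its normal bundle by $\nu_F$.

\subsection{Admissible fundamental domains}
An open set $\Omega\subset M$ is an \emph{admissible fundamental domain} if $N=\p\Omega$ is an admissible hypersurface and $M=\Omega\sqcup N\sqcup\theta\Omega$. This forces $F\subset N$, so our assumption on $\theta$ is necessary for such a domain to exist.

\begin{lemma}\label{L:domain}
An admissible fundamental domain always exists. It can be chosen with smooth boundary if and only if $\nu_F$ has a nowhere vanishing section.
\end{lemma}

\begin{proof}
Choose a section $\xi$ of $\nu_F$ that is transverse to the zero section. Put $Z=\xi^{-1}(0)$ and $Q=\nu_F|_Z$. The derivative $\xi'$ maps the normal bundle of $Z$ in $F$ isomorphically onto $Q$. We apply to $\xi$ a positive automorphism of $\nu_F$ that equals $(\xi'\xi'^*)^{-1/2}$ on $Z$. After this change, $\xi'$ is an isometry.

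On a tubular neighborhood of $F$ define $f(\exp_pv)=\langle\xi(p),v\rangle$. Then $f\circ\theta=-f$, and the critical set of $f$ is $Z$. Odd functions on $M\setminus F$ are the sections of a real line bundle over $(M\setminus F)/\theta$. By transversality, after shrinking the neighborhood, $f$ extends to an odd function on $M$ for which $0$ is a regular value on $M\setminus Z$. Put $\Omega=\{f>0\}$.

Near $Z$, identify $\nu_F$ isometrically with the pull-back of $Q$ under the nearest point projection from $F$ to $Z$. The map $\exp_pv\mapsto(x,y)=(\xi(p),v)$ then identifies a neighborhood of $Z$ in $M$ with a disc bundle in $Q\oplus Q$. Under this identification
\begin{equation}\label{E:normalform}
   \theta(x,y)=(x,-y),\qquad f=\langle x,y\rangle,\qquad g^M=g^Z\oplus g^Q\oplus g^Q\ \text{ at the points of }Z.
\end{equation}
So $\p\Omega$ is admissible, and it is smooth if $\xi$ has no zeros. Conversely, if $\p\Omega$ is smooth, then $\theta$ reverses its inward unit normal at each point of $F$. This normal is therefore a nowhere vanishing section of $\nu_F$.
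\end{proof}

\subsection{The APS problem on a fundamental domain}\label{SS:APS}
Let $\Omega$ be an admissible fundamental domain. Then $\hM$ is the disjoint union of $\Omega\cup N_1$ and $\theta\Omega\cup N_2$, where $N_1$ and $N_2$ are copies of $N\setminus Z$. Each cross lies in one of these copies. Thus $\cA=A\oplus(-A)$, where $A=A^+\oplus A^-$ is a self-adjoint operator on $L^2(N,E)$.

Let $D^+_{\Omega,APS}$ be the operator $D^+$ on the space of all $u\in H^1(\Omega,E^+)$ whose trace lies in the negative spectral subspace of $A^+$.

\begin{theorem}\label{T:half}
Let $\theta$ be an isometric involution of a closed manifold $M$ which is not the identity on any component, and let $D$ be an odd symmetric Dirac-type operator. Then $M$ has an admissible fundamental domain. For every such domain $\Omega$, the operator $D^+_{\Omega,APS}$ is Fredholm and
\[
   \ind_\tau D^+\ \equiv\ \ind D^+_{\Omega,APS}.
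\]
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{L:domain}. Let $B$ be as in Remark~\ref{R:swap}. By Theorem~\ref{T:splitting}, $\hD_B$ is self-adjoint with compact resolvent, and $\ind_\tau D^+\equiv\dim\ker\hD_B^+$. The boundary condition does not couple $N_1$ and $N_2$. So $\hD_B=D_1\oplus D_2$, where $D_1$ and $D_2$ are self-adjoint operators on $\Omega$ and $\theta\Omega$, and $D_1^+=D^+_{\Omega,APS}$. The map $\tau$ takes $\ker D_2^+$ onto $\ker D_1^-$. Hence
\[
   \dim\ker\hD_B^+\ =\ \dim\ker D_1^++\dim\ker D_1^-\ \equiv\ \ind D_1^+.\qedhere
\]
\end{proof}

\begin{remark}
The $\tau$-index can be non-zero when no smooth fundamental domain exists. Let $M=\CC P^2\times T^2$, where $\theta$ is complex conjugation on the first factor. Then $\nu_F$ is the pull-back of $T\RR P^2$, so every section of it has a zero. Let $D$ be the graded product of the Dolbeault-Dirac operator of $\CC P^2$, which commutes with conjugation, and the odd symmetric operator on $T^2$ with positive part $\p_t+i\p_y$. Then $\dim\ker D^+=1$.
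\end{remark}

\subsection{Standard operators}
Near $Z$ the metric cannot be a product along $N$. We use a symmetry in place of the product structure. Let $\Omega$ be one of the domains constructed in Lemma~\ref{L:domain}. In the coordinates \eqref{E:normalform}, put $J(x,y)=(-y,x)$. This map preserves $r$ and exchanges $\Omega$ and $\theta\Omega$ near $Z$. We call $D$ \emph{standard near $N$} if $V=0$ and, for some $\delta>0$,
\begin{enumerate}
\item[(S1)] $J$ is an isometry of $U=\{r<3\delta\}$ and lifts to an automorphism of the graded Dirac bundle $E|_U$;
\item[(S2)] the metric and the Dirac bundle are products near $N\setminus\{r<\delta\}$.
\end{enumerate}

\begin{lemma}\label{L:standard}
Every odd symmetric Dirac-type operator can be deformed, through such operators, to one that is standard near $N$.
\end{lemma}

\begin{proof}
When we change the metric, we carry the Clifford multiplication along by the positive square root that relates the two metrics. We identify the $L^2$-spaces by means of the volume densities. Invariant metrics, invariant Clifford connections, and invariant potentials form convex sets. It is therefore enough to construct one standard operator.

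Near $Z$, average $g^M$ over the powers of $J$. Since $\theta J\theta=J^{-1}$, the result is $\theta$-invariant. It agrees with $g^M$ at the points of $Z$, so $N$ stays admissible. Next, make the metric a product in a thin normal collar of $N\setminus\{r<\delta/2\}$. We use invariant cut-off functions in both steps, so the symmetries are preserved. Choose a $\tau$-invariant Clifford connection for the new metric.

Over $Z$ put $\tilde J=\exp\big(\frac\pi4\sum_{i}c(\p_{x_i})c(\p_{y_i})\big)$. This does not depend on the orthonormal frame of $Q$. It is an even unitary map that satisfies
\[
   \tilde Jc(v)\tilde J^{-1}=c(J_*v),\qquad \tilde J^8=1,\qquad \theta^E\tilde J=\tilde J^{-1}\theta^E .
\]
Parallel transport along the rays $t\mapsto(tx,ty)$ extends $\tilde J$ to a lift of $J$ near $Z$ with the same properties. Average the connection over the powers of $\tilde J$ there. Finally, near $N\setminus\{r<\delta\}$, replace the connection by the pull-back of its restriction to $N$, using normal parallel transport. With invariant cut-off functions and small $\delta$, the resulting data satisfy (S1) and (S2).
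\end{proof}

\subsection{The $\tau$-index theorem}
Let $\alpha(x)=\lim_{s\to0}\operatorname{str}e^{-sD_0^2}(x,x)$ be the local index density. By the local index theorem \cite[Theorem~4.1]{BGV}, for even $n$ it is the top degree part of $\hat A(TM)\ch(E/S)$, normalized so that $\int_M\alpha=\ind D^+$. For odd $n$ it vanishes. We put
\begin{equation}\label{E:eta}
   \eta_s\ :=\ \sum_{\lambda\ne0}\sgn(\lambda)\,\erfc\big(|\lambda|\sqrt s\big),\qquad \eta(A^+)\ :=\ \lim_{s\to0}\eta_s,
\end{equation}
where $\lambda$ runs over the eigenvalues of $A^+$. The sum converges by Lemma~\ref{L:selfadjoint}. For smooth $N$, the limit is the usual eta-invariant.

\begin{theorem}\label{T:formula}
In the situation of Theorem~\ref{T:half}, suppose that $D$ is standard near $N=\p\Omega$. Then the limit \eqref{E:eta} exists, and
\begin{equation}\label{E:formula}
   \ind_\tau D^+\ \equiv\ \ind D^+_{\Omega,APS}\ =\ \int_\Omega\alpha\ -\ \frac{\eta(A^+)+\dim\ker A^+}{2}.
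\end{equation}
\end{theorem}

By Lemma~\ref{L:standard}, this computes the $\tau$-index of every odd symmetric Dirac-type operator over $(M,\theta)$. We do not claim that the limit \eqref{E:eta} exists for singular $N$ before the deformation. The proof takes up Sections~\ref{SS:cylinder}--\ref{SS:proofformula}.

\subsection{Attaching a cylinder}\label{SS:cylinder}
Let $B$ be as in Remark~\ref{R:swap}, and put $\cB=B\oplus\tau B$. The spaces $\cB$ and $\cB^\perp=\gamma\cB$ reduce $\cA$. We have $\cA\le0$ on $\cB$ and $\cA\ge0$ on $\cB^\perp$. Let
\[
   X\ =\ \big([-2,0]\times\hN\big)\cup_{\{0\}\times\hN}\hM .
\]
Define an operator on $L^2(X,E)$ by $\cD(v,u)=\big(\gamma(\p_t+\cA)v,\,Du\big)$. Its domain is given by
\begin{gather*}
   v\in H^1\big([-2,0],\cH\big)\cap L^2\big([-2,0],\dom\cA\big),\qquad u\in H^1(\hM,E),\\
   v(0)=\cR u,\qquad v(-2)\in\cB .
\end{gather*}

\begin{lemma}\label{L:cylinder}
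The operator $\cD$ is self-adjoint, and its resolvent belongs to a Schatten class. The map $(v,u)\mapsto u$ is an isomorphism from $\ker\cD$ onto $\ker\hD_B$.
\end{lemma}

\begin{proof}
We first show that, for $f\in L^2(\hM,E)$ and $g\in\cB^\perp\cap\dom|\cA|^{1/2}$, there is $u\in H^1(\hM,E)$ with
\begin{equation}\label{E:inhom}
   (D\pm i)u=f,\qquad \cR u-g\in\cB,\qquad \cR u\in\dom|\cA|^{1/2}.
\end{equation}
In Section~\ref{SS:proofi} we saw that $\rho$ is onto and that $\hD_{B(b)}\pm i$ is invertible. So for each $b$ there is a solution $u_b$ of $(D\pm i)u_b=f$ such that $(\cR u_b)^\od\in\cH_{[-b,b]}$ and $\psi_b:=P_{[-b,b]}\cR u_b$ lies in $P_{[-b,b]}g+\cB$. By \eqref{E:Green},
\[
   \|u_b\|^2\ \le\ \|f\|\,\|u_b\|+\tfrac12|(\gamma\psi_b,\psi_b)|\ \le\ C\big(\|f\|+\|g\|\big)\|u_b\|_{H^1}.
\]
Together with Lemma~\ref{L:estimate} for $a=0$, this bounds $\|u_b\|_{H^1}$ and $\||\cA|^{1/2}\psi_b\|$ uniformly in $b$. A weak limit point of $u_b$ as $b\to\infty$ satisfies \eqref{E:inhom}.

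The operator $\cD$ is symmetric by \eqref{E:Green}. Let $\chi$ be the characteristic function of $\hM\subset X$. We show that $\cD\pm i\chi$ is onto by solving the equation in three steps. First, find the $\cB^\perp$-component of $v$ by integrating forward from the value $0$ at $t=-2$. Next, find $u$ from \eqref{E:inhom}, where $g$ is the value of this component at $t=0$. Finally, find the $\cB$-component of $v$ by integrating backward from the value $\cR u-g$ at $t=0$. The required regularity of $g$ and $v$ follows, mode by mode, from the identity
\[
   \|w'\|^2+\lambda^2\|w\|^2+\lambda|w(0)|^2-\lambda|w(-2)|^2\ =\ \|w'+\lambda w\|^2 .
\]
Since $\cD-i\chi$ is onto, $\cD^*+i\chi$ is injective. It extends the surjective operator $\cD+i\chi$, so $\cD^*=\cD$. The Schatten property follows from Section~\ref{SS:cutting}.

If $(v,u)\in\ker\cD$, then $v(t)\in\cB$ for all $t$. So $u\in\ker\hD_B$, and $v(t)=e^{-t\cA}\cR u$. Conversely, let $u\in\ker\hD_B$. Since $\hD_B+i$ is injective, \eqref{E:inhom} with $f=iu$ and $g=0$ shows that $\cR u\in\dom|\cA|^{1/2}$. Hence $(e^{-t\cA}\cR u,u)\in\ker\cD$.
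\end{proof}

\subsection{Proof of Theorem~\ref{T:formula}}\label{SS:proofformula}
Let $\Gamma$ be the grading operator. Let $\kappa$ be the function equal to $1$ on the half of $X$ that contains $\Omega$, and to $-1$ on the other half. In the notation of the proof of Theorem~\ref{T:half}, the symmetry $\tau$ gives $\ind D_2^+=-\ind D_1^+$. By Lemma~\ref{L:cylinder} and the McKean-Singer formula,
\begin{equation}\label{E:MS}
   2\ind D^+_{\Omega,APS}\ =\ \Tr\big(\kappa\Gamma e^{-s\cD^2}\big),\qquad s>0.
\end{equation}
Consider the natural map $X\to[-2,0]\times M$ that sends $\hM$ to $\{0\}\times M$. We divide $X$ into three regions:
\[
   X'=\{t<-1\},\qquad X''=\{t\ge-1,\ r<2\delta\},\qquad X'''=X\setminus(X'\cup X'').
\]

We localize the trace by finite propagation speed, as in \cite{CGT}. Let $\varphi$ be a smooth function on $[-2,0]\times M$ that is constant on $\{-2\}\times M$. Its pull-back to $X$ preserves $\dom\cD$, and its commutator with $\cD$ is a bundle map bounded by $C|d\varphi|$. The usual energy estimate then shows that a solution of the wave equation for $\cD$ which starts in one of the three regions stays in a given neighborhood of that region for a time $\varepsilon>0$.

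Write $e^{-s\lambda^2}=F_s(\lambda)+R_s(\lambda)$, where the Fourier transform of $F_s$ is supported in $[-\varepsilon,\varepsilon]$ and $R_s=O(s^\infty)$ in the Schwartz topology. By the Schatten property, the trace norm of $R_s(\cD)$ is $O(s^\infty)$. The compression of $F_s(\cD)$ to a region depends only on the restriction of $\cD$ to a small neighborhood of that region. We can now compute the contribution of each region to \eqref{E:MS} as $s\to0$.

\smallskip
\emph{The region $X'$.} Up to $O(s^\infty)$, we may replace $\cD$ by the operator $\gamma(\p_t+\cA)$ on the half-line $[-2,\infty)$ with the boundary condition $\cB$. The computation in \cite[\S2]{APS} applies mode by mode. An eigenvector of $\cA^+$ with eigenvalue $\lambda$ contributes $-\frac12\erfc(|\lambda|\sqrt s)$ to the supertrace if it is orthogonal to $B$, and $+\frac12\erfc(|\lambda|\sqrt s)$ if it lies in $B$. The total contribution of $t\ge-1$ on the half-line is $O(s^\infty)$, because the eigenvalue counting function of $\cA$ grows polynomially. Taking $\kappa$ into account, we find that $X'$ contributes
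\[
   -\big(\eta_s+\dim\ker A^+\big)+O(s^\infty).
\]

\emph{The region $X''$.} By (S1), $J$ acts unitarily on the sections over a neighborhood of $X''$ that does not meet $\{t=-2\}$. It preserves $X''$ and the conditions \eqref{E:junction}. It commutes with $\cD$ and $\Gamma$, and it anti-commutes with $\kappa$. So the compression of $\kappa\Gamma F_s(\cD)$ to $X''$ is conjugate to its negative and has trace zero. The contribution of $X''$ is $O(s^\infty)$.

\smallskip
\emph{The region $X'''$.} By (S2), a neighborhood of this compact region is a smooth Riemannian manifold on which $\cD$ is a Dirac operator. Its index density vanishes on the cylinder. By the local index theorem, the contribution of $X'''$ tends to
\[
   \int_{M\setminus\{r<2\delta\}}\kappa\,\alpha\ =\ \int_M\kappa\,\alpha\ =\ 2\int_\Omega\alpha .
\]
The first equality holds because $J$ preserves $\alpha$ and reverses $\kappa$. The second holds because $\int_M\alpha=\ind D^+=0$.

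\smallskip
Adding the three contributions, we get
\[
   2\ind D^+_{\Omega,APS}\ =\ 2\int_\Omega\alpha-\eta_s-\dim\ker A^++o(1).
\]
So $\eta_s$ converges as $s\to0$, and the equality in \eqref{E:formula} holds. The congruence is Theorem~\ref{T:half}. \hfill$\square$

\subsection{The eta-invariant cannot be omitted}\label{SS:example}
The argument in \cite[\S5.4]{BSY} shows that $\eta(A)=0$ for the full operator $A=A^+\oplus A^-$. The index formula, however, involves $\eta(A^+)$. The symmetry that acts on the sections of $E^+$ over $N$ is the anti-linear map $\iota\tau\gamma$. It has square $-1$ and \emph{commutes} with $A^+$. So it makes all multiplicities even, but it does not make the spectrum symmetric.

For an explicit example, let $M=(\RR/2\pi\ZZ)^2$ with $\theta(t,y)=(-t,-y)$, and let $\Omega=\{0<t<\pi\}$. Let $E^\pm$ be trivial bundles of rank 2, and define $\theta^E:E^\pm\to E^\mp$ by $(u_1,u_2)\mapsto(\bar u_2,-\bar u_1)$. Choose a smooth periodic function $a(t)$ with values in $(0,1)$ that is constant near $t=0$ and near $t=\pi$. Put
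\[
   D^\pm\ =\ \pm\frac{\p}{\p t}+i\frac{\p}{\p y}+\begin{pmatrix}a(t)&0\\0&a(-t)\end{pmatrix}.
\]
This is the Dirac operator of a unitary connection. It is odd symmetric and is a product near the smooth hypersurface $\p\Omega$.

The mean value of $a$ is not an integer, so a Fourier expansion in $y$ shows that $\ker D^+=0$. The eigenvalues of $A^+$ are $\ZZ+a(0)$ on one boundary circle and $\ZZ-a(\pi)$ on the other, each with multiplicity 2. The index density is $\alpha=\frac1{2\pi}\big(a'(t)-a'(-t)\big)\,dt\,dy$. Hence
\[
   \ind_\tau D^+=0,\qquad \ker A^+=0,\qquad \int_\Omega\alpha\ =\ \frac{\eta(A^+)}2\ =\ 2\big(a(\pi)-a(0)\big).
\]
For $a(0)=\frac14$ and $a(\pi)=\frac12$, the integral is not an integer. For $a(0)=\frac14$ and $a(\pi)=\frac34$, it equals $1$, although the $\tau$-index is $0$. Finally, all these operators are locally gauge equivalent near $\p\Omega$. So the eta-invariant in \eqref{E:formula} cannot be replaced by the integral of a locally computable density over $\p\Omega$ either.

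%------------------------------------------------------------
\end{document}
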